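\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Pol}{\mathcal P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Integral representations and external sources]
{Integral representations for multiple orthogonal polynomials:
the complete list of external source ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiple Hermite and Laguerre polynomials and their kernels are contour
integrals in which the external source enters through a product over its
eigenvalues. For each matrix size $n\ge4$ we find all positive measures that
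have formulas of this kind. Besides the six Meixner measures there are three
families that depend on $n$, and for these we give the integrals of type I and II
and the double integral for the kernel. We also answer the same question for two
arbitrary sources.
\end{abstract}

\maketitle

\section{Multiple orthogonal polynomials with an external source}

Let $M$ be a random $n\times n$ Hermitian matrix with density proportional to
$e^{-\Tr(V(M)-AM)}$, where the source $A$ has eigenvalues $a=(a_1,\dots,a_n)$.
The eigenvalues of $M$ have the joint law
\begin{equation}\label{ensemble}
\frac1{Z_n(a)}\,\Delta(x)\,\frac{\det(e^{a_jx_k})}{\Delta(a)}\prod_{k=1}^n d\mu(x_k),
\qquad \Delta(x)=\prod_{j<k}(x_k-x_j),
\end{equation}
with $d\mu=e^{-V}dx$, see \cite{BK1}. We let $\mu$ be any positive Borel measure
on $\R$ with more than $n$ points in its support, whose Laplace transform
\[ F(s)=\int e^{sx}\,d\mu(x) \]
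is finite on some open interval. The largest such interval is called $I$, and the
$a_k$ are taken in $I$, with repetitions allowed. Two measures are
\emph{equivalent} if they differ by an affine change of $x$ and a factor $Ce^{tx}$.

Write $\Pol_n$ for the polynomials of degree at most $n$, and $E_a$ for the span of
the functions $x^je^{a_kx}$ with $j$ less than the multiplicity of $a_k$.
Since $E_a$ is a Chebyshev system, the pairing of $\Pol_{n-1}$ with $E_a$ by $\mu$ is
nondegenerate. So there are a unique monic polynomial $P_a$ of degree $n$
(type II), a unique $Q_a\in E_a$ (type I) and a unique
$K_a\in\Pol_{n-1}\otimes E_a$ with
\begin{align}
\int P_a\,g\,d\mu&=0, && g\in E_a,\label{typeII}\\
\int y^jQ_a(y)\,d\mu(y)&=\delta_{j,n-1}, && 0\le j\le n-1,\label{typeI}\\
\int K_a(x,y)f(y)\,d\mu(y)&=f(x), && f\in\Pol_{n-1}.\label{repro}
\end{align}
Here $P_a$ is the average characteristic polynomial and $K_a$ is the correlation
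kernel of \eqref{ensemble} with respect to $\mu$ \cite{BK1,Bor}.

For the Hermite and Laguerre weights, Bleher and Kuijlaars \cite{BK2} expressed
$P_a$ and $Q_a$ as contour integrals and related them to the double integrals for
$K_a$ of \cite{BH,BBP}. Branquinho, D\'{\i}az, Foulqui\'e-Moreno, Ma\~nas and Wolfs
\cite{BDFMW1,BDFMW2} obtained integrals for further classical families, among them
the multiple Charlier, Meixner and Kravchuk polynomials. Wolfs \cite{Wol} studied
multiple orthogonal polynomial ensembles of derivative type. Claeys and Zhang
\cite{CZ} asked which biorthogonal ensembles have a double integral kernel. They
showed that the ensembles of derivative type correspond to integrands containing
$\prod_k(s-a_k)/(t-a_k)$. The formulas available for a general weight involve the
inverse of a moment matrix whose size grows with the rank of $A$, see \cite{GKM}.

To ask which $\mu$ have integral representations, we keep from \cite{BK2} only the
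way in which the source enters. We say that $P_a$, $Q_a$ or $K_a$ has
\emph{product form} if, respectively,
\begin{align}
\int e^{sx}P_a(x)\,d\mu(x)&=C(a)\,g(s)\prod_kR(s,a_k),\label{pfP}\\
Q_a(y)&=C(a)\oint e^{ty}g(t)\prod_k\frac1{R(t,a_k)}\,dt,\label{pfQ}\\
\int e^{sx}K_a(x,y)\,d\mu(x)&=\oint e^{ty}G(s,t)\prod_k\frac{R(s,a_k)}{R(t,a_k)}\,dt\label{pfK}
\end{align}
for $(s,a)$ in some nonempty open set of points with distinct coordinates in $I$.
The function $C$ is arbitrary. The functions $g,G,R$ are analytic and may depend on
$\mu$ and $n$. The contour consists of small circles around the $a_k$, in which the
integrand is singular only because of a simple zero of $R(t,a_k)$ at $t=a_k$.
Laplace inversion turns \eqref{pfP} and \eqref{pfK} into a single and a double
integral. In \cite{BK2,CZ} one has $R(s,a)=s-a$.

In Section 2 we derive integral representations for six families of measures.
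Three of them, and part of a fourth, make up the Meixner class. The remaining
measures depend on $n$, and their formulas appear to be new. An example is the
matrix model with weight $x^{-n-1/2}e^{-1/x}$. Section 3 contains the main result,
Theorem \ref{main}: for $n\ge4$ there are no other measures, even if product form is
required at the single size $n$. The bound $n\ge4$ is sharp, and for $n=3$ we have
a criterion but no list. Section 4 treats two sources.

\section{Measures of Meixner type and of cubic type}

\subsection{The weights}
Fix $n\ge1$, which we call the \emph{index} of the measure. Each measure below comes
with a polynomial $v(z)=v_0+v_1z+v_2z^2+v_3z^3$, a number $\theta$, and functions
$\psi$, $H$ such that
\begin{equation}\label{data}
\psi'=\frac1v,\qquad \frac{H'}H=\frac uv,\qquad u(z)=\theta z-(n-1)v_3z^2 .
\end{equation}
The operator $L=v\frac d{dz}+u$ maps $\Pol_{n-1}$ into $\Pol_n$.
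In the first five cases $d\mu=w(x)dx$ and $\theta>0$.

\smallskip\noindent(i) \emph{Hermite}, on $\R$, with $\theta=1$:
\[ w=(2\pi)^{-1/2}e^{-x^2/2},\quad v=1,\quad\psi=z,\quad H=e^{z^2/2}. \]
(ii) \emph{Laguerre}, on $(0,\infty)$:
\[ w=\frac{x^{\theta-1}}{\Gamma(\theta+n)},\quad v=z^2,\quad\psi=-\frac1z,\quad H=z^\theta. \]
(iii) \emph{Meixner--Pollaczek}, on $\R$:
\[ w=\frac{2^{\theta-2}|\Gamma(\frac{\theta+ix}2)|^2}{\pi\Gamma(\theta+n)},\quad v=1+z^2,
\quad\psi=\arctan z,\quad H=(1+z^2)^{\theta/2}. \]
(iv) \emph{Inverse Gaussian type}, on $(0,\infty)$:
\[ w=\frac{x^{-n-1/2}e^{-\theta^2/x}}{\sqrt\pi},\quad v=\frac{z^3}2,\quad\psi=-\frac1{z^2},
\quad H=z^{1-n}e^{-2\theta/z}. \]
(v) \emph{Ressel type}, on $(0,\infty)$:
\[ w=\frac{x^{x+\theta-1}e^{-x}}{\Gamma(x+\theta+n)},\quad v=z^2(1+z),\quad
\psi=\log\frac{1+z}z-\frac1z,\quad H=\frac{z^\theta}{(1+z)^{\theta+n-1}}. \]
(vi) \emph{Lattice type}. Here $v=z(1+bz)(1+cz)$, and $\psi$, $H$ are fixed by
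$e^{\psi(z)}=z+O(z^2)$ and $H(0)=1$. Put
\[ \rho_i(k)=\theta+ic+(k+n-1-i)b,\qquad d_k=\prod_{i=k}^{n-1}\rho_i(k). \]
Then $\mu=\sum_{k\ge0}w(k)\delta_k$ with
\[ w(k)=\frac1{k!\,d_k}\quad(k<n),\qquad w(k)=\frac1{k!}\prod_{i=n}^{k-1}\rho_i(k)\quad(k\ge n). \]
The parameters satisfy one of the following conditions.
\begin{itemize}
\item[(a)] $c=0$, $\theta>0$, and either $b\ge0$ or $-\theta/b$ is an integer $\ge n$.
These are the negative binomial, Poisson and binomial measures.
\item[(b)] $\theta$ is real, $b+c\ge0$, $bc>0$, and $d_0,\dots,d_{n-1}>0$.
The last requirement holds for every $\theta>0$.
\end{itemize}
In (b) the numbers $b,c$ are positive or complex conjugate. Since
$d_{n-1}=\theta+(n-1)(b+c)>0$, the factors of $w(k)$, $k>n$, have positive real part.
The nonreal ones come in conjugate pairs, so $w(k)>0$.

We call (i)--(iii) and (vi)(a) the \emph{Meixner measures}. For them the index only
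affects the normalization. We call (iv), (v) and (vi)(b) \emph{cubic}, after the
degree of $v$. For $n=1$ they generate the exponential families with cubic variance
function of Letac and Mora \cite{LM}.

Let $J=\R$ in (i) and (iii), $J=(0,1/|b|)$ in the binomial case, and $J=(0,\infty)$
otherwise. We also need a contour $\Sigma$. It is an upward vertical line in (i), a
broken line from $-i$ to $i$ through a real point in (iii), and a small positively
oriented circle around $0$ in (vi). In (ii), (iv), (v) it is a small loop that leaves
$0$ along the ray $\arg z=-2\pi/3$, crosses the positive axis, and returns along
$\arg z=2\pi/3$. Branches are principal.

\begin{proposition}\label{transform}
There is a linear bijection $T$ of $\Pol_n$ that preserves the coefficient of degree
$n$ and satisfies
\begin{align}
\int e^{x\psi(z)}(Tp)(x)\,d\mu(x)&=H(z)p(z),\qquad z\in J,\label{lap}\\
w(x)(Tp)(x)&=\frac1{2\pi i}\int_\Sigma e^{-x\psi(z)}H(z)p(z)\frac{dz}{v(z)}.\label{inv}
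\end{align}
In \eqref{inv}, $x$ is a point of the set on which $w$ was defined.
Moreover $T(Lp)=x\,Tp$ for $p\in\Pol_{n-1}$.
\end{proposition}

\begin{proof}
We define $T$ on a basis and check \eqref{lap} and \eqref{inv}. Injectivity follows
from \eqref{lap}. The last statement follows by applying $v\frac d{dz}$ to \eqref{lap}.

\emph{Cases} (i)--(iii). The Gauss, Euler and Meixner--Pollaczek integrals give
$F(\psi(z))=H(z)/\kappa$ with $\kappa=\prod_{i=0}^{n-1}(\theta+iv_2)$.
The polynomial $L^j1$ has degree $j$ and leading coefficient
$\prod_{i<j}(\theta+iv_2)$. Put $T(L^j1)=\kappa x^j$. Differentiation gives
\eqref{lap}, and \eqref{inv} is Laplace inversion, in Hankel's form in case (ii).

\emph{Case} (iv). Put $\sigma=1/z$ and $T(z^n)=x^n$. For $p=z^n$ the two claims are
the standard integrals
\[ \int_0^\infty e^{-\sigma^2x}\frac{e^{-\theta^2/x}}{\sqrt{\pi x}}dx=\frac{e^{-2\theta\sigma}}\sigma,
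\qquad\frac{e^{-\theta^2/x}}{\sqrt{\pi x}}=\frac1{\pi i}\int_{-i\infty}^{i\infty}e^{x\sigma^2-2\theta\sigma}d\sigma. \]
Applying $(-\frac12\partial_\theta)^j$ to both gives the claims for $p=z^{n-j}$, with
\[ T(z^{n-j})=x^ne^{\theta^2/x}\left(-\tfrac12\partial_\theta\right)^je^{-\theta^2/x}. \]
For $1\le j\le n$ this is a polynomial of degree less than $n$.

\emph{Case} (v). Let $e_j=z^j(1+z)^{n-j}$ and
$Te_j=x^j\Gamma(x+\theta+n)/\Gamma(x+\theta+j)$ for $0\le j\le n$. Both are monic of
degree $n$. With $\sigma=1/z$ and $r=\theta+j$ we have
$He_j=\sigma^{-1}(1+\sigma)^{1-r}$, and \eqref{inv} is Hankel's formula
\begin{equation}\label{hankel}
\frac{x^{x+r-1}e^{-x}}{\Gamma(x+r)}=\frac1{2\pi i}\int e^{xs}(1+s)^{-x-r}ds.
\end{equation}
If $r>1$ we may integrate along the imaginary axis, where $|e^{xs}(1+s)^{-x}|\le1$.
By Fubini's theorem, the Laplace transform of \eqref{hankel} at $\psi(z)<0$ is
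\[ -\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{(1+s)^{-r}}{f(s)}ds,\qquad
f(s)=s-\log(1+s)+\psi(z). \]
In the right half-plane $f'(s)=s/(1+s)$ has positive real part. So $f$ is injective
there, and $\sigma$ is its only zero. Closing the contour to the right gives
$\sigma^{-1}(1+\sigma)^{1-r}$. This proves \eqref{lap} for $r>1$, and both sides are
analytic for $\operatorname{Re}r>0$.

\emph{Case} (vi). Let $e_j=z^j(1+cz)^{n-j}$. For all values of $b,c,\theta$ and
small $z$ we claim that
\begin{equation}\label{series}
H(z)e_j(z)=\sum_{k\ge j}\nu_j(k)e^{k\psi(z)},\qquad
\nu_j(k)=\frac1{(k-j)!}\prod_{i=n}^{k+n-1-j}\rho_i(k).
\end{equation}
As $e^\psi$ is a local coordinate at $0$, the coefficient of $e^{k\psi}$ is the residue
at $0$ of $He_je^{-k\psi}/v$. By continuity we may assume $b\ne c$. Then
\[ H=(1+bz)^\alpha(1+cz)^{1-n-\alpha},\qquad
e^\psi=z(1+bz)^{-\frac b{b-c}}(1+cz)^{\frac c{b-c}}, \]
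where $(b-c)\alpha=\theta+(n-1)c$. With $B=\alpha-1+kb/(b-c)$ and $y=z/(1+cz)$,
\[ \frac{He_je^{-k\psi}}v\,dz=\frac{(1+bz)^B(1+cz)^{k-j-1-B}}{z^{k-j+1}}\,dz
=\frac{(1+(b-c)y)^B}{y^{k-j+1}}\,dy. \]
The residue is $\binom B{k-j}(b-c)^{k-j}$. Since $(b-c)(B-l)=\rho_{n+l}(k)$, this
proves \eqref{series}. Now put
\[ q_j(x)=x(x-1)\cdots(x-j+1)\prod_{l=0}^{n-1-j}\bigl(\theta+(x+l)c+(n-1-l)b\bigr), \]
and $\nu_j(k)=0$ for $k<j$. The last product at $x=k$ is
$\prod_{i=k}^{k+n-1-j}\rho_i(k)$, so
\begin{equation}\label{nuq}
\nu_j(k)=q_j(k)w(k)\quad(k\ge n),\qquad k!\,d_k\,\nu_j(k)=q_j(k)\quad(k<n).
\end{equation}
Define $Te_j=q_j$. Both have coefficient $c^{n-j}$ in degree $n$. We obtain
\eqref{inv}, and \eqref{lap} for small $z>0$. In particular $F$ continues analytically
along $\psi(J)$. By Landau's theorem \cite[Ch.~II, \S5]{Wid}, a finite endpoint of $I$
is a singular point of $F$. Hence $\psi(J)\subset I$, and \eqref{lap} holds on $J$.
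\end{proof}

In fact $\psi(J)=I$. For the Meixner measures this is classical. In the cubic cases
$\psi(z)$ has a finite limit $a_*$ as $z\to\infty$, and $H(z)\sim Cz^{1-n}$.
So by \eqref{lap},
\begin{equation}\label{index}
F,\dots,F^{(n-1)}\text{ stay bounded and }F^{(n)}\text{ does not, as }s\uparrow a_*.
\end{equation}

For the rest of this section let
\[ z_k=\psi^{-1}(a_k),\qquad\Omega(z)=\prod_{k=1}^n(z-z_k). \]
We let $\Sigma$ pass to the left of the $z_k$. We take a positively oriented contour
$\mathcal C$ around the $z_k$, close to $J$, with $\Sigma$ outside it.
Then \eqref{lap} also holds for $z\in\mathcal C$, by analytic continuation.

\subsection{Polynomials of type II}

\begin{theorem}\label{thmII}
For each of the measures {\rm(i)--(vi)},
\[ w(x)P_a(x)=\frac1{2\pi i}\int_\Sigma e^{-x\psi(z)}H(z)\prod_{k=1}^n(z-z_k)\,\frac{dz}{v(z)}. \]
\end{theorem}

\begin{proof}
The polynomial $T\Omega$ is monic of degree $n$. By \eqref{lap}, the Laplace transform
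of $(T\Omega)\mu$ vanishes at each $a_k$ to the order of its multiplicity. This is
\eqref{typeII}, so $P_a=T\Omega$. Now use \eqref{inv}.
\end{proof}

\subsection{Polynomials of type I}

\begin{theorem}\label{thmI}
For each of the measures {\rm(i)--(vi)},
\[ Q_a(y)=\frac1{2\pi i}\oint_{\mathcal C}\frac{e^{y\psi(\zeta)}}{H(\zeta)}\,
\frac{\theta+(n-1)v_2+v_3(z_1+\dots+z_n-\zeta)}{\prod_{k=1}^n(\zeta-z_k)}\,d\zeta . \]
The residue at $z_k$ is $e^{a_ky}$ times the corresponding polynomial of type I.
\end{theorem}

\begin{proof}
Call the right-hand side $Q$, and the numerator of the second fraction $\ell(\zeta)$.
The residue theorem shows that $Q\in E_a$. Let $p=\sum_jp_jz^j\in\Pol_{n-1}$.
By \eqref{lap} and an expansion at infinity,
\[ \int(Tp)\,Q\,d\mu=\frac1{2\pi i}\oint_{\mathcal C}\frac{p\,\ell}\Omega\,d\zeta
=(\theta+(n-1)v_2)p_{n-1}-v_3p_{n-2}. \]
This is the coefficient of $z^n$ in $Lp$. It therefore equals the coefficient of
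$x^n$ in $T(Lp)=x\,Tp$, which is that of $x^{n-1}$ in $Tp$. Since $T$ maps
$\Pol_{n-1}$ onto itself, \eqref{typeI} follows.
\end{proof}

\subsection{The kernel}

\begin{theorem}\label{thmK}
For each of the measures {\rm(i)--(vi)},
\[ w(x)K_a(x,y)=\frac1{(2\pi i)^2}\int_\Sigma\frac{dz}{v(z)}\oint_{\mathcal C}d\zeta\,
\frac{e^{-x\psi(z)}H(z)}{e^{-y\psi(\zeta)}H(\zeta)}
\prod_k\frac{z-z_k}{\zeta-z_k}\;\frac1{z-\zeta}. \]
With the same measure, this also holds for a source with $n+1$ eigenvalues.
\end{theorem}

\begin{proof}
The function
\[ p_y(z)=\frac1{2\pi i}\oint_{\mathcal C}\frac{e^{y\psi(\zeta)}}{H(\zeta)}\,
\frac{\Omega(z)-\Omega(\zeta)}{(z-\zeta)\Omega(\zeta)}\,d\zeta \]
is in $\Pol_{n-1}$ as a function of $z$ and in $E_a$ as a function of $y$.
For $q\in\Pol_{n-1}$, \eqref{lap} and Hermite's interpolation formula give
\[ \int p_y(z)(Tq)(y)\,d\mu(y)=\frac1{2\pi i}\oint_{\mathcal C}q(\zeta)
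\frac{\Omega(z)-\Omega(\zeta)}{(z-\zeta)\Omega(\zeta)}\,d\zeta=q(z). \]
Applying $T$ in the variable $z$, we see from \eqref{repro} that $K_a(\cdot,y)=Tp_y$.
For $z\in\Sigma$ the term $\Omega(\zeta)$ in the numerator contributes nothing to
$p_y(z)$, so \eqref{inv} gives the formula. For $n+1$ eigenvalues use $\Pol_n$ in
place of $\Pol_{n-1}$.
\end{proof}

\begin{remark}
Cases (i) and (ii) are the formulas of \cite{BK2}. For (vi)(a) see \cite{BDFMW2}, and
for the polynomials of (iii) see \cite{BDK}. Describing $P_a$ by the zeros of an
integral transform is also the method of \cite{BDFMW1,Wol}.
By \eqref{lap} and Andr\'eief's identity,
\[ Z_n(a)=\mathrm{const}\cdot\prod_kH(z_k)\prod_{j<k}\frac{z_k-z_j}{a_k-a_j}. \]
In case (iv) this is a generalized Br\'ezin--Gross--Witten integral with half-integer
parameter, and its simplification is known \cite{Ale}.
\end{remark}

\section{Measures with integral representations}

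\subsection{Product form}
We call an $n$-dimensional space $U$ of analytic functions on an interval a
\emph{Vandermonde space} if, on a subinterval,
\[ U=h\,\Pol_{n-1}(\varphi):=\{h\cdot p(\varphi):p\in\Pol_{n-1}\} \]
for some analytic $h$ and $\varphi$. Then $h\in U$, and $\varphi$ is a quotient of
elements of $U$. We may replace $(h,\varphi)$ by
$\bigl(h(\gamma\varphi+\delta)^{n-1},\frac{\alpha\varphi+\beta}{\gamma\varphi+\delta}\bigr)$
if $\alpha\delta\ne\beta\gamma$. We call this a change of coordinate.

\begin{lemma}\label{three}
Let $n\ge3$, let $f_1,\dots,f_n$ be a real basis of $U$, and let $D=\det(f_i(a_j))$.
Then $U$ is a Vandermonde space if and only if
$\partial_1\partial_2\partial_3\log D=0$ on some nonempty open set where $D\neq0$.
In that case $h$ and $\varphi$ can be chosen real.
\end{lemma}

\begin{proof}
For a Vandermonde space, $D$ is a constant times
$\prod_kh(a_k)\prod_{j<k}(\varphi(a_k)-\varphi(a_j))$, and the condition holds.

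For the converse, note that an identity between quotients of analytic functions holds
everywhere once it holds on an open set. By antisymmetry of $D$, the function
$\partial_1\partial_2\log D$ is independent of $a_3,\dots,a_n$. For generic fixed values
of these variables, $D=f(a_1)g(a_2)-g(a_1)f(a_2)$ with independent real $f,g\in U$.
Put $\varphi=f/g$. Then
\[ \partial_1\partial_j\log D=\partial_1\partial_j\log(\varphi(a_1)-\varphi(a_j)) \]
for $j=2$, and so for all $j\ge2$. Hence locally
\[ D=h(a_1)\,C(a_2,\dots,a_n)\prod_{j\ge2}(\varphi(a_1)-\varphi(a_j)). \]
The functions $D(\cdot,a_2,\dots,a_n)$ span $U$. So $U\subset h\Pol_{n-1}(\varphi)$,
and the dimensions agree.
\end{proof}

Let $U_n$ be the span of $F,F',\dots,F^{(n-1)}$. It consists of the Laplace transforms
of the measures $p\mu$ with $p\in\Pol_{n-1}$. Put $D_n(a)=\det(F^{(i-1)}(a_j))$, so that
$Z_n=n!\,D_n/\Delta$.

\begin{theorem}\label{equiv}
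For $n\ge3$ the following are equivalent.
\begin{itemize}
\item[(1)] $U_n$ is a Vandermonde space.
\item[(2)] $K_a$ has product form for sources with $n$ eigenvalues.
\item[(3)] $P_a$ has product form for sources with $n-1$ eigenvalues.
\item[(4)] $Q_a$ has product form for sources with $n+1$ eigenvalues.
\end{itemize}
\end{theorem}

\begin{proof}
In the situations (2), (3) and (4), respectively, Cramer's rule gives
\begin{align*}
\int e^{sx}K_a(x,y)\,d\mu(x)&=\sum_{j=1}^n\frac{D_n(a_1,\dots,a_{j-1},s,a_{j+1},\dots,a_n)}{D_n(a)}e^{a_jy},\\
\int e^{sx}P_a(x)\,d\mu(x)&=\frac{D_n(a_1,\dots,a_{n-1},s)}{D_{n-1}(a)},\\
Q_a(y)&=\sum_{j=1}^{n+1}(-1)^{n+1-j}\frac{D_n(a_1,\dots,\widehat{a_j},\dots,a_{n+1})}{D_{n+1}(a)}e^{a_jy}.
\end{align*}
If (1) holds, insert the factorization of $D_n$. This gives product form with
$R(s,a)=\varphi(s)-\varphi(a)$, with $g=h$ in \eqref{pfP}, with $g=\varphi'/h$ in
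\eqref{pfQ}, and with
\[ G(s,t)=\frac1{2\pi i}\,\frac{h(s)\varphi'(t)}{h(t)(\varphi(s)-\varphi(t))}. \]

Conversely, evaluate \eqref{pfQ} and \eqref{pfK} by residues. Apart from $C(a)$, every
factor that occurs in \eqref{pfP}--\eqref{pfK} then involves at most two of the
variables $s,a_k$. Under (2), apply $\partial_s\partial_2\partial_3\log$ to the
coefficient of $e^{a_1y}$. Under (3), apply $\partial_1\partial_2\partial_s\log$ to the
Laplace transform. Under (4), apply $\partial_2\partial_3\partial_4\log$ to the ratio
of the coefficients of $e^{a_1y}$ and $e^{a_2y}$. Each time we find that a mixed third
derivative of $\log D_n$ vanishes, and Lemma \ref{three} gives (1).
\end{proof}

\begin{remark}\label{general}
The proof of (1)$\Leftrightarrow$(2) applies to any biorthogonal ensemble obtained by
replacing $\Delta(x)$ in \eqref{ensemble} with $\det(g_j(x_k))$. The kernel has product
form exactly when the Laplace transforms of the $g_j\mu$ span a Vandermonde space.
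The ensembles of derivative type \cite{CZ} have $\varphi(s)=s$. The quotients of
elements of $U$ generate the field of rational functions of $\varphi$, so among
(i)--(vi) only (i) and (ii) are of that type for $n\ge2$.
\end{remark}

\begin{remark}
Other contours or other functions of $x$ in the type II integral give nothing new.
Suppose that
\[ P_a(x)=C(a)\,\Lambda_x\Bigl[\prod_{k=1}^{n-1}(z-\varphi(a_k))\Bigr] \]
for all $a_k$ in an interval, where $\varphi$ is analytic and nonconstant and the
$\Lambda_x$ are arbitrary linear functionals on polynomials in $z$.
These products span $\Pol_{n-1}$, so $(Sp)(s)=\int e^{sx}\Lambda_x[p]\,d\mu(x)$ defines
a nonzero map $S:\Pol_{n-1}\to U_n$. By \eqref{typeII}, $S((z-\varphi(s))p)$ vanishes
at $s$ for all $p\in\Pol_{n-2}$. Hence $Sz^j=\varphi^jS1$, and (1) holds.
\end{remark}

\subsection{A normal form}
The next argument studies a differential operator on a hyperplane of polynomials. It is
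a first order relative of the analysis of exceptional polynomial subspaces in \cite{GUKM}.

\begin{proposition}\label{normal}
Let $n\ge4$ and let $U_n$ be a Vandermonde space. Then there are $m\in\{n-1,n\}$ and real
$h,\varphi$ such that
\[ U_m=h\Pol_{m-1}(\varphi),\quad U_{m+1}=h\Pol_m(\varphi),\quad
\varphi'=v(\varphi),\quad h'=h\,u(\varphi), \]
where $v$ is a real polynomial of degree at most $3$, with coefficients $v_j$, and
$u=u_0+\theta z-(m-1)v_3z^2$.
\end{proposition}

\begin{proof}
Put $N=n-1\ge3$. Write $U_n=h\Pol_N(\varphi)$ with $h,\varphi$ real, and
$U_{n-1}=hW(\varphi)$ with $W$ a hyperplane of $\Pol_N$. Define $v,u$ locally by
$\varphi'=v(\varphi)$ and $h'=hu(\varphi)$, and let $L=v\frac d{dz}+u$. The derivative of
$h\,p(\varphi)$ is $h\,(Lp)(\varphi)$, so $LW\subset\Pol_N$. Two independent real elements
of $W$ give a nonsingular linear system for $u$ and $v$, which are therefore real rational
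functions. The support of $\mu$ has more than $n$ points, so $U_{n+1}\ne U_n$ and
$L\Pol_N\not\subset\Pol_N$.

Define the \emph{order} of a finite point as the largest order of a pole there of $Lp$,
$p\in\Pol_N$. At infinity use $z^{-N}Lp$. This does not depend on the coordinate. At a
finite point it is the larger of the pole orders of $u=L1$ and $v=Lz-zu$.
Since $L\Pol_N\not\subset\Pol_N$, some point has order $k\ge1$. Place it at $0$ and write
\[ z^kv=\lambda_0+\lambda_1z+\cdots,\qquad z^ku=\kappa_0+\kappa_1z+\cdots,
\qquad(\lambda_0,\kappa_0)\ne(0,0). \]
For $p=\sum p_jz^j$,
\begin{equation}\label{laurent}
z^kLp=(\lambda_0p_1+\kappa_0p_0)+\bigl(2\lambda_0p_2+(\lambda_1+\kappa_0)p_1+\kappa_1p_0\bigr)z+\cdots.
\end{equation}
The first coefficient vanishes on $W$, so $W$ is its kernel. Thus $W$ is defined by a
relation between the value and the derivative of $p$ at this point. For $N\ge3$, the
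values and derivatives at two distinct points are independent functionals on $\Pol_N$.
So only one point has positive order, and it lies on the real projective line.
If $k\ge2$, the second coefficient in \eqref{laurent} also vanishes on $W$ and is
therefore a multiple of the first. Then $\lambda_0=0$ and $W=\{p:p(0)=0\}$.

Now move this point to infinity by a real change of coordinate. If $k=1$, then
$L\Pol_N\subset\Pol_{N+1}$, and we take $m=n$. If $k\ge2$, then $W=\Pol_{N-1}$, and we
take $m=n-1$. In both cases $m\ge3$, $U_m=h\Pol_{m-1}(\varphi)$ and
$L\Pol_{m-1}\subset\Pol_m$. Comparing dimensions gives $U_{m+1}=h\Pol_m(\varphi)$.
Finally, $u$ and $v$ are polynomials, and $Lz^j=z^{j-1}(jv+zu)$ for $j=m-1,m-2$ gives
\[ \deg\bigl((m-1)v+zu\bigr)\le2,\qquad\deg\bigl((m-2)v+zu\bigr)\le3. \]
Hence $\deg v\le3$, and $u$ has the stated form.
\end{proof}

\subsection{The list of measures}
We use the theorem of Morris \cite{Mor}: if $(\log F)''$ is a polynomial of degree at
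most $2$ in $(\log F)'$, and $\mu$ is not a point mass, then $\mu$ is equivalent to a
Meixner measure.

\begin{theorem}\label{main}
Let $n\ge4$, and let $\mu$ have more than $n$ points in its support. The conditions of
Theorem \ref{equiv} hold if and only if $\mu$ is equivalent to one of the measures
{\rm(i)--(vi)} with index $n$ or $n-1$.
\end{theorem}

\begin{proof}
Equivalence replaces $F(s)$ by $Ce^{\beta s}F(\gamma s+t)$, which preserves condition (1).
For a measure of index $m$, Proposition \ref{transform} shows that $U_m$ and $U_{m+1}$ are
Vandermonde spaces, with $\varphi=\psi^{-1}$ and $h=H(\varphi)$. This proves sufficiency.

For necessity take $m,h,\varphi,u,v$ from Proposition \ref{normal}, and write
$F=h\,p(\varphi)$. Then
\begin{equation}\label{cyclic}
p,Lp,\dots,L^{m-1}p\in\Pol_{m-1},\qquad p,Lp,\dots,L^mp\ \text{ span }\Pol_m.
\end{equation}

\emph{Step 1: the case $v_3=0$.} Here $Lz^j\in(\theta+jv_2)z^{j+1}+\Pol_j$.
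Let $d=\deg p$. If $\theta+jv_2=0$ for some $j$ with $d\le j\le m-1$, then $\Pol_j$ contains
$p$ and is invariant under $L$, contrary to \eqref{cyclic}. So $L^{m-d}p$ has degree $m$,
and \eqref{cyclic} forces $d=0$. Then $(\log F)'=u_0+\theta\varphi$ and
$(\log F)''=\theta v(\varphi)$. The latter is positive, so $\theta\neq0$, and Morris' theorem
applies.

\emph{Step 2: reduction of the case $v_3\ne0$.} As a quotient of elements of $U_m$,
the function $\varphi$ is meromorphic in the strip $\operatorname{Re}s\in I$, and
$\varphi'=v(\varphi)$ there. A pole of order $k$ would require $k+1=3k$, so $\varphi$ is
holomorphic. It is not constant, so it omits the zeros of $v$.

If $\varphi$ continued analytically through a finite endpoint of $I$, then so would $h$ and
$F$, contrary to Landau's theorem. Thus $I$ is the maximal interval of existence of the real
monotone solution $\varphi$. If $\varphi$ were bounded on $I$, then $I=\R$ and the limits
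$\varphi(\pm\infty)$ would be two distinct zeros of $v$. Then $\varphi$ would be an entire
function omitting two values, contrary to Picard's theorem.

So $\varphi$ is unbounded at one end of $I$. That end is finite, because $1/v$ is integrable
at infinity. The cubic $v$ has a real zero, so the other end is infinite and $\varphi$ tends
there to a zero of $v$. After reflecting $x$ if necessary and making an affine change of $z$,
we have $I=(-\infty,a_*)$ and $\varphi$ increases from $0$ to $\infty$.
Thus $v(0)=0$ and $v>0$ on $(0,\infty)$.

We translate $x$ to make $u_0=0$. According to the order of the zero at $0$, we then rescale
$x$ and $z$ so that $v$ is
\[ z^3/2,\qquad z^2(1+z),\qquad\text{or}\qquad z(1+bz)(1+cz). \]
In the last case $b,c$ are both positive or are nonreal conjugates. These changes preserve
the form of $u$. After multiplying $\mu$ by an exponential and $h$ by a constant, we have
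$\varphi=\psi^{-1}$ and $h=H(\varphi)$, with $\psi,H$ as in (iv), (v) or (vi) for index $m$.
It remains to identify $\mu$ and to restrict the parameters.

\emph{Step 3: cases} (iv) \emph{and} (v). The formulas for $\psi$ and $H$ give
$F(s)\le e^{o(|s|)}$ as $s\to-\infty$, so $\mu$ is carried by $[0,\infty)$. Every element of
$U_{m+1}$ is then bounded as $s\to-\infty$, and so $H(z)$ is bounded as $z\downarrow0$.
This gives $\theta>0$ in (iv) and $\theta\ge0$ in (v). If $\theta=0$ in (v), then $z^2$ divides
$u$ and $v$, and hence all $L^jp$ with $j\ge1$, contrary to \eqref{cyclic}. So $\theta>0$.

Let $\tilde\mu$ be the measure of Section 2 with index $m$ and this $\theta$. It has the same
space $U_{m+1}$ as $\mu$. By uniqueness of Laplace transforms, $\mu=q\tilde\mu$ and
$x^m\mu=\tilde q\tilde\mu$ with $q,\tilde q\in\Pol_m$. Then $x^mq=\tilde q$, and $q$ is constant.

\emph{Step 4: case} (vi). Recall that \eqref{series} and \eqref{nuq} hold for all parameter
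values. Since $p$ is a combination of the $e_j$, the measure $\mu$ is carried by the
nonnegative integers, and there is $q\in\Pol_m$ with
\[ \mu(\{k\})=q(k)w(k)\quad(k\ge m),\qquad k!\,d_k\,\mu(\{k\})=q(k)\quad(k<m). \]
The same argument for $F^{(m)}$ gives $\tilde q\in\Pol_m$ with
$k^m\mu(\{k\})=\tilde q(k)w(k)$ for $k\ge m$. The support is infinite because $I\ne\R$.
Hence $x^mq=\tilde q$, and $q$ is a nonzero constant. It is positive since $w(m)=1/m!$.
It follows that $d_k>0$ for $k<m$ and that $\mu(\{k\})=q\,w(k)$ for all $k$.

Suppose finally that $b,c$ are nonreal and $b+c<0$. Take $k$ large with $k+m-1$ even.
The factors of $w(k)$ form nonreal conjugate pairs, except for the middle one, which is
$\theta+\frac12(k+m-1)(b+c)<0$. So $w(k)<0$, which is impossible. Thus (vi)(b) holds.
\end{proof}

\begin{corollary}
If $d\mu=e^{-V}dx$ on $\R$, with $V$ continuous and $V(x)/|x|\to\infty$, then the kernel
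has product form at some size $n\ge4$ only if $V$ is quadratic. For a cubic measure of
index $m$, the only sizes $n\geq4$ with product form are those in $\{m,m+1\}$.
\end{corollary}

\begin{proof}
Only (i) has both a density and $I=\R$. By \eqref{index}, a cubic measure determines its
index. It is not equivalent to a Meixner measure, for which $F$ itself is unbounded at
each finite endpoint of $I$.
\end{proof}

\begin{remark}
For $n\le2$ every $U_n$ is a Vandermonde space. For $n=3$ the condition is that $F,F',F''$
satisfy a homogeneous quadratic equation, and Theorem \ref{main} fails. Let
\[ F(s)=(1+t^2)e^{-t^2/2},\qquad s=t-t^3/3,\qquad t>1. \]
Then $F'=te^{-t^2/2}$ and $F''=e^{-t^2/2}$, so $U_3=e^{-t^2/2}\Pol_2(t)$. With $y=t^2$,
\[ \frac d{ds}=-\Bigl(\frac1{\sqrt y-1}+\frac1{\sqrt y+1}\Bigr)\frac d{dy}. \]
This operator preserves the completely monotone functions of $y>1$, and $F''$ is one of them.
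So all derivatives of $F$ are nonnegative. By Bernstein's theorem \cite[Ch.~IV]{Wid}, $F$ is the
Laplace transform of a positive measure on $[0,\infty)$. It is not equivalent to a measure in
the list. Indeed, $\log F(s)$ has order $|s|^{2/3}$ as $s\to-\infty$, while it is
$O(|s|^{1/2})$ for all listed measures on $[0,\infty)$.
\end{remark}

\section{Multiple orthogonality of mixed type}

We now replace $\Delta(x)$ in \eqref{ensemble} by $\det(e^{\beta_jx_k})/\Delta(\beta)$, where
$\beta=(\beta_1,\dots,\beta_n)$ is a second real source. This leads to the polynomials of mixed
type of Daems and Kuijlaars \cite{DK}. By Remark \ref{general}, the kernel has product form in $a$
if and only if the Laplace transforms of $E_\beta\,\mu$ form a Vandermonde space. We call this
space $U^\beta$.

\subsection{The mixed Hermite kernel}
For the Gaussian weight the ensemble describes non-intersecting Brownian bridges whose starting
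and ending points are proportional to $\beta$ and $a$. Double integrals are known for one starting
point \cite{BH} and for equally spaced points \cite{Joh}.

\begin{theorem}
Let $n\ge3$ and let $\mu$ be Gaussian. The kernel has product form if and only if the $\beta_j$
are all equal or can be ordered into an arithmetic progression.
\end{theorem}

\begin{proof}
We have $U^\beta=e^{s^2/2}E_\beta$, and $E_\beta$ is a Vandermonde space in the two stated cases.
Conversely, let $E_\beta=h\Pol_N(\varphi)$ with $N=n-1$. Since $E_\beta$ is closed under
differentiation, the operator $L=v\frac d{dz}+u$ of Section 3.2 preserves $\Pol_N$. So $u,v$ are
polynomials with $\deg(Nv+zu)\le1$ and $\deg((N-1)v+zu)\le2$. Hence $\deg v\le2$.
If $\deg v=2$, we move a zero of $v$ to infinity by a complex change of coordinate.
So we may assume $\deg v\le1$, and then $u$ is constant. Thus $h=Ce^{us}$, and $\varphi$ is an
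affine function of $s$ or of $e^{\gamma s}$. These are the two cases.
\end{proof}

\subsection{Two arbitrary sources}

\begin{theorem}
Let $n\ge4$. The kernel has product form for all sufficiently small distinct
$\beta_1,\dots,\beta_n$ if and only if $\mu$ is equivalent to Lebesgue measure on $(0,\infty)$,
to counting measure on $\{0,1,2,\dots\}$, or to $dx/\cosh(\pi x/2)$.
\end{theorem}

The first two measures give the generalized Wishart ensemble \cite{BP} and a Schur measure
\cite{Oko}, whose double integrals are known.

\begin{proof}
For the three measures, $F(s+\beta_j)$ is a constant multiple of
\[ \frac1{s+\beta_j},\qquad\frac1{1-e^{\beta_j}e^s},\qquad\frac{\sec s}{1-\tan\beta_j\tan s}. \]
Partial fractions show that $U^\beta$ is a Vandermonde space.

For the converse, $D=\det(F(a_j+\beta_k))/\Delta(\beta)$ is analytic in $\beta$. So the identity
$D^3\partial_1\partial_2\partial_3\log D=0$ persists when the $\beta_k$ coalesce. Taking $\beta=0$,
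we see from Theorem \ref{main} that we may assume $\mu$ is in the list. Taking $\beta=(0,\dots,0,t)$
with small $t>0$, we get
\[ U_{n-1}+\mathbb C\,F(\cdot+t)=h_t\Pol_N(\varphi_t),\qquad N=n-1. \]
Every hyperplane of $\Pol_N$ contains both $p$ and $zp$ for some $p\ne0$, because this imposes two
conditions on $p\in\Pol_{N-1}$. So $\varphi_t$ is a quotient of elements of $U_{n-1}$, and
$F(s+t)/F(s)$ is a rational function of $\varphi_t$. Therefore $F(s+t)$ continues meromorphically to
all $s\in I$. For a cubic measure this makes $F$ meromorphic at $a_*$, contrary to \eqref{index}.

So $\mu$ is a Meixner measure, and $U_{n-1}=F\Pol_{N-1}(\varphi)$. Each of $\varphi,\varphi_t$ is a
rational function of the other, so after a change of coordinate $\varphi_t=\varphi$.
Then $F=h_t\ell(\varphi)$ with $\ell\,\Pol_{N-1}\subset\Pol_N$, that is, $\deg\ell\le1$.
With $z=\varphi(s)$ we conclude that
\[ F(s+t)/F(s)=p(z)/\ell(z),\qquad\deg p\le N,\quad\deg\ell\le1. \]
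In the Hermite and Poisson cases the left-hand side is exponential in $z$. In the cases (ii), (iii)
and (vi)(a) with $b\ne0$ it equals
\[ (1-tz)^{-\theta},\qquad(\cos t-z\sin t)^{-\theta},\qquad(1-b(e^t-1)z)^{-\theta/b}. \]
In the binomial case the exponent is at least $n>N$, by our assumption on the support.
So the exponent must be $-1$, which gives the three measures.
\end{proof}

\end{document}
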